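# Integrable hermitian representations of extended affine Lie algebras of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that unitary representations of a root graded real Lie algebra of rank at least two extend automatically to Banach completions of its long root groups. No highest weight, finiteness or positive energy condition is assumed. For the Steinberg groups $\mathrm{St}_N(A)$, $N\ge3$, over a finitely generated algebra of polynomial growth we also prove the converse, so that the unitary representations detect exactly the Arens–Michael topology of $A$. We deduce a necessary and sufficient condition for a higher rank real form of the core of an extended affine Lie algebra, of any type and nullity, to have a non-trivial integrable hermitian representation.

## §0. Introduction

Extended affine Lie algebras were introduced by Høegh-Krohn and Torrésani [H-KT] with a view to quantum gauge theory. Their root systems had appeared in the work of Saito [S]. Their structure is by now well understood (see [AABGP], [BGK], [N1, N2], [ABFP]). Their unitary representations have mostly been studied under a highest weight or positive energy hypothesis.

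We recall the setting. Let $\omega$ be an antilinear anti-involution of a complex Lie algebra. A module $V$ is unitarizable if it carries a positive definite hermitian form with
$$(xu,v)=(u,\omega(x)v).\tag{0.1}$$
Equivalently, the real form $\{x:\omega(x)=-x\}$ acts by skew-symmetric operators.

Jakobsen and Kac [JK1, JK2] determined the unitarizable highest weight modules of affine algebras. They found an exceptional series for the real forms $\mathfrak{su}(n,1)$, whose group version for $n=1$ goes back to [VGG]. Gao and Zeng [GZ] realized the analogous modules of $\widetilde{\mathfrak{gl}_2(\mathbb C_q)}$, $|q|=1$, by free fields, and Zeng [Z] treated $\mathfrak{gl}_3$. Positive energy representations of gauge groups were analysed in [JN]. In real rank at least two, property (T) rules out the construction of [VGG]; see [VG].

Behind this work lie two questions. Which real forms of extended affine Lie algebras act unitarily at all, and what does unitarity force on a representation? The modules of [GZ] do not settle the first question even for $\mathfrak{gl}_2$, since their form is indefinite when $q\ne1$ (Remark 4.6).

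In this paper we treat both questions in real rank at least two, assuming only that the root vectors exponentiate. The main result is Theorem 2.8, a rigidity theorem for all root graded real Lie algebras of countable dimension. In type $A$ it reads as follows (Theorem 2.9).

*Let $A$ be any unital real algebra of countable dimension and let $N\ge3$. Every unitary representation of $\mathrm{St}_N(A)$ which is continuous on the one-parameter root subgroups is a direct sum of representations that extend to Banach algebra completions of $A$.*

Theorem 3.7 supplies enough unitary representations to prove the converse for algebras of polynomial growth (Theorem 4.1). Together they give the following criterion (Theorem 4.3).

*A higher rank real form of the core of an extended affine Lie algebra has a non-trivial integrable hermitian representation if and only if the centreless core is not $\mathfrak{sl}_N(\mathbb C_q)$ with some $|q_{ij}|\neq1$. When it has one, it has one which is faithful modulo the centre.*

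Thus the condition $|q|=1$, which serves in [GZ] to define $\omega$, is forced by unitarity in higher rank. This is so even for real forms, such as $\mathfrak{sl}_N(\mathbb R_q)$, which exist without it. The existence half holds in every rank and covers the algebra and anti-involution of [GZ] (Corollary 4.5).

The study of spectral measures of abelian root subgroups is taken from the proofs of property (T) by Burger [B] and Shalom [Sh]; see [EJK] for root graded groups. Those arguments produce invariant vectors. Here we use the same measures to produce a norm, by means of Lemmas 2.5 and 2.6, which we have not seen elsewhere. The use of quasi-invariant measures on a completion in §3 follows Shavgulidze [Sv] and Shimomura [Sm], who treated diffeomorphism groups; see also [L] for loop groups. Our measures come from an iteration of Nash–Moser type.

Rigidity fails in rank one (Remark 4.7). We do not decide existence in real rank at most one when some $|q_{ij}|\ne1$. The representations that we construct have zero central charges, as in [GZ], whereas the rigidity and non-existence theorems hold at all central charges.

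*Throughout, associative algebras are unital, and seminorms are only required to be homogeneous over $\mathbb R$. A seminorm is submultiplicative if $\|ab\|\le\|a\|\,\|b\|$.*

## §1. Extended affine Lie algebras

Let $q=(q_{ij})$ be an $n\times n$ matrix of non-zero complex numbers with $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$. The quantum torus $\mathbb C_q$ has generators $u_1^{\pm1},\dots,u_n^{\pm1}$ and relations
$$u_iu_j=q_{ij}u_ju_i.\tag{1.1}$$
The ordered monomials $u^k$, $k\in\mathbb Z^n$, form a basis, and $d_i(u^k)=k_iu^k$ defines the degree derivations.

For an associative algebra $A$ put $\mathfrak{sl}_N(A)=[\mathfrak{gl}_N(A),\mathfrak{gl}_N(A)]$, and let $E_{ij}(a)$ be the matrix whose only non-zero entry is $a$ in position $(i,j)$. The algebra $\widetilde{\mathfrak{gl}_N(\mathbb C_q)}$ is a central extension of $\mathfrak{gl}_N(\mathbb C_q)\rtimes\bigoplus_i\mathbb Cd_i$ by $\bigoplus_i\mathbb Cc_i$, as in [GZ, §1].

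The core $K$ of an extended affine Lie algebra over $\mathbb C$ is the subalgebra generated by the non-isotropic root spaces. It has countable dimension and is graded by a finite irreducible root system $\Phi$. Its centre $Z(K)$ lies in degree $0$. We use the following known result.

**Theorem 1.2** ([N1, N2], [ABFP]). *At least one of the following holds for $L=K/Z(K)$.*

(i) *$L$ is a multiloop algebra. In particular it embeds in $\mathfrak s\otimes\mathbb C[u_1^{\pm1},\dots,u_n^{\pm1}]$ for a finite dimensional simple Lie algebra $\mathfrak s$.*

(ii) *$\Phi$ is of type $A_{N-1}$ and $L\cong\mathfrak{sl}_N(\mathbb C_q)$, with root spaces $E_{ij}(\mathbb C_q)$.*

Let $\Delta$ be a finite irreducible root system, possibly non-reduced, with base $\Pi$ and highest root $\theta$. A real Lie algebra $\mathfrak g$ is *$\Delta$-graded* if it has a grading by the root lattice with
$$\mathfrak g=\mathfrak g_0\oplus\bigoplus_{\alpha\in\Delta}\mathfrak g_\alpha,\qquad \mathfrak g_0=\sum_{\alpha\in\Delta}[\mathfrak g_\alpha,\mathfrak g_{-\alpha}],\tag{1.3}$$
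and if for each $\alpha\in\Delta$ there are $e_\alpha\in\mathfrak g_\alpha$ and $f_\alpha\in\mathfrak g_{-\alpha}$ such that $[e_\alpha,f_\alpha]$ acts on every $\mathfrak g_\gamma$ as $\langle\gamma,\alpha^\vee\rangle$. Elements of the spaces $\mathfrak g_\alpha$, $\alpha\in\Delta$, are called root vectors. They are ad-nilpotent. The automorphism
$$n_\alpha=e^{\operatorname{ad}e_\alpha}e^{-\operatorname{ad}f_\alpha}e^{\operatorname{ad}e_\alpha}$$
maps $\mathfrak g_\gamma$ onto $\mathfrak g_{s_\alpha\gamma}$.

By a *real form of higher rank* of $K$ we mean one of the following:

* $K$ itself, viewed as a real Lie algebra, when $\Phi$ has rank at least $2$;
* a real form of $K$ which is $\Delta$-graded with $\Delta$ of rank at least $2$, such that the complexified grading comes from the $\Phi$-grading through a homomorphism $\mathbb Z\Phi\to\mathbb Z\Delta$.

Modulo the centre, examples are $\mathfrak{sl}_N(\mathbb R_q)$ for real $q$ and $N\ge3$, and $\mathfrak{su}(r,r';\mathbb C_q)$ for $r,r'\ge2$ and any antilinear anti-involution of $\mathbb C_q$.

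For the rest of this section $\mathfrak g$ is $\Delta$-graded and $\Delta$ has rank at least $2$. For $\alpha\in\Pi$ put $Y_\alpha=\bigoplus_{k\ge0}\mathfrak g_{\theta-k\alpha}$.

**Lemma 1.4.** (i) *$Y_\alpha$ is an abelian subalgebra spanned by root vectors, and it is normalized by each $\mathfrak g_{k\alpha}$.*

(ii) *$\mathfrak g_0$ is the sum of the spaces $[\mathfrak g_{k\alpha},\mathfrak g_{-k\alpha}]$ with $\alpha\in\Pi$ and $k=1,2$.*

*Proof.* (i) Take a simple root $\alpha'\ne\alpha$. Its coefficient in $\theta$ is positive and is maximal among all roots. Hence $\theta-k\alpha\neq0$ and $2\theta-k\alpha\notin\Delta\cup\{0\}$. Also $\theta+k\alpha$ is not a root for $k>0$.

(ii) Let $\mathfrak h$ be the sum in question. For $\alpha\in\Pi$ and $h\in\mathfrak g_0$, the element $n_\alpha h-h$ has degree $0$ and lies in the subalgebra generated by the $\mathfrak g_{k\alpha}$, $k\ne0$. So it lies in $\mathfrak h$. Thus $\mathfrak h$ is stable under these $n_\alpha$. Every root is Weyl conjugate to some $\alpha$ or $2\alpha$ with $\alpha\in\Pi$, so (1.3) gives $\mathfrak h=\mathfrak g_0$. ∎

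A *hermitian representation* of a real Lie algebra is an action by skew-symmetric operators on a complex pre-Hilbert space $V$. A *flow* of an element $x$ is a strongly continuous unitary group $W(t)$ on the completion of $V$ which preserves $V$ and satisfies $\frac d{dt}W(t)v|_{t=0}=xv$ for $v\in V$. Then $V$ is a core for the generator of $W$ [RS, Theorem VIII.10], so $x$ has at most one flow.

**Definition 1.5.** A hermitian representation of a root graded real Lie algebra is *integrable* if every root vector $x$ has a flow $W$, and $W(t)\,y\,W(-t)=e^{t\operatorname{ad}x}(y)$ on $V$ for every $y$ in the algebra.

The Steinberg group $\mathrm{St}_N(A)$, $N\ge3$, of a real algebra $A$ has generators $x_{ij}(a)$, $i\ne j$, additive in $a\in A$, and relations
$$[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)\quad(i\ne k),\qquad [x_{ij}(a),x_{kl}(b)]=1\quad(j\ne k,\ i\ne l).$$
Its *unitary representations* are always assumed strongly continuous on each line $t\mapsto x_{ij}(ta)$. The next notion covers both situations.

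**Definition 1.6.** A *unitary system* of $\mathfrak g$ on a Hilbert space $\mathcal H$ assigns a unitary operator $U(x)$ to each root vector and to each element of each $Y_\alpha$, so that:

(i) $t\mapsto U(tx)$ is a strongly continuous one-parameter group, and $U$ is additive on each $Y_\alpha$, that is, $U(y+y')=U(y)U(y')$;

(ii) $U(x)U(y)U(x)^{-1}=U(e^{\operatorname{ad}x}y)$ for $\alpha\in\Pi$, $x\in\mathfrak g_{k\alpha}$, $k\neq0$, and $y\in Y_\alpha$;

(iii) for $\alpha\in\Pi$ and every root vector $x$, conjugation by $U(e_\alpha)U(-f_\alpha)U(e_\alpha)$ takes $U(x)$ to $U(n_\alpha x)$.

**Lemma 1.7.** *The flows of an integrable hermitian representation of $\mathfrak g$, taken at time $1$, form a unitary system. A unitary representation $\pi$ of $\mathrm{St}_N(A)$ gives a unitary system of $\mathfrak{sl}_N(A)$ with $U(E_{ij}(a))=\pi(x_{ij}(a))$.*

*Proof.* Let $x$ be a root vector with flow $W$, and suppose that $y$ has a flow $W'$. Then $W(s)W'(t)W(-s)$ is a flow of $e^{s\operatorname{ad}x}y$. By uniqueness, the flows of commuting root vectors commute. A product of commuting flows is a flow of the sum of the corresponding elements. Hence every element of $Y_\alpha$ has a flow, and (i)–(iii) follow from uniqueness.

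For the Steinberg group, each $Y_\alpha$ lies in the first row or the last column. So (i) and (ii) are instances of the defining relations, and (iii) is [Mi, Corollary 9.4]. ∎

## §2. Representations in higher rank

Let $Y$ be a real vector space of countable dimension, and let $U$ be a unitary representation of its additive group which is continuous on lines. Give the algebraic dual $Y^*$ the topology of pointwise convergence. The spectral theorem for countably many commuting self-adjoint operators gives a projection valued Borel measure $P$ on $Y^*$ with
$$U(y)=\int e^{i\chi(y)}\,dP(\chi).\tag{2.1}$$
For a unit vector $v$ put $\mu_v(D)=\|P(D)v\|^2$. For $T\in\operatorname{End}Y$ write $\chi T=\chi\circ T$.

Call a nilpotent $T\in\operatorname{End}Y$ *implemented* if there is a strongly continuous unitary group $W(t)$ with $W(t)U(y)W(-t)=U(e^{tT}y)$. Uniqueness of $P$ then gives
$$W(t)P(D)W(-t)=P(D_t),\qquad D_t=\{\chi:\chi e^{tT}\in D\}.\tag{2.2}$$

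**Lemma 2.3.** *Let $T$ be implemented and let $D\subset Y^*$ be a Borel set. Suppose that for every $\chi$ the set $\{t\in[0,1]:\chi e^{tT}\in D\}$ has Lebesgue measure at most $\ell$. Then for $0<\delta\le1$,*
$$\mu_v(D)\le\frac{2\ell}{\delta}+2\sup_{0\le t\le\delta}\|W(t)v-v\|^2 .$$
*In particular $P(D)=0$ if $\ell=0$.*

*Proof.* By (2.2),
$$\|P(D)v\|=\|P(D_t)W(t)v\|\le\|P(D_t)v\|+\|W(t)v-v\|.$$
Square this and average over $t\in[0,\delta]$. Fubini's theorem gives $\int_0^\delta\mu_v(D_t)\,dt\le\ell$. For the last assertion let $\delta\to0$. ∎

For a countable set $S\subset Y$ put $|\chi|_S=\sup_{y\in S}|\chi(y)|\in[0,\infty]$.

**Definition 2.4.** Let $\mu$ be a probability measure on $Y^*$. An operator $T\in\operatorname{End}Y$ is *$\mu$-dominated* if for every $\varepsilon>0$ there is $M>0$ such that, for every increasing sequence $S_0\subset S_1\subset\cdots$ of countable subsets of $Y$,
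$$\mu\{\chi:\ |\chi|_{S_n}\le1\text{ and }|\chi|_{TS_n}>M\text{ for some }n\}\le\varepsilon .$$

The essential point is that one exceptional set serves for all $n$ at once.

**Lemma 2.5.** (i) *An implemented nilpotent operator is $\mu_v$-dominated for every $v$.*

(ii) *The $\mu$-dominated operators form a subalgebra of $\operatorname{End}Y$.*

(iii) *If $T$ is $\mu$-dominated and preserves a subspace $Y_0$, then $T|_{Y_0}$ is dominated for the image of $\mu$ in $Y_0^*$.*

*Proof.* (i) Let $T^{d+1}=0$ with $d\ge1$, and let $D$ be the set in Definition 2.4. Fix $\chi$, and suppose that $E=\{t\in[0,1]:\chi e^{tT}\in D\}$ has measure $\ell>0$.

Let $n$ be the least index for which $|\chi e^{t_0T}|_{TS_n}>M$ for some $t_0\in[0,1]$. Choose $y\in S_n$ such that the polynomial $f(t)=\chi(e^{tT}y)$, which has degree at most $d$, satisfies $|f'(t_0)|>M$.

If $t\in E$, then $\chi e^{tT}$ satisfies the condition defining $D$ for some index $n'$. By minimality $n'\ge n$. Hence $y\in S_{n'}$, and so $|f(t)|\le1$. Thus $|f|\le1$ on all of $E$.

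The set $E$ contains $d+1$ points at mutual distance at least $r=\ell/(2d+1)$, because $d$ intervals of length $2r$ cannot cover it. Lagrange interpolation at these points gives $|f'(t_0)|\le d(d+1)r^{-d}$. Therefore
$$\ell\le(2d+1)\bigl(d(d+1)/M\bigr)^{1/d}.$$
This bound is independent of $\chi$ and of the sequence $(S_n)$. Apply Lemma 2.3, choosing first $\delta$ small and then $M$ large.

(ii) Sums and scalar multiples are clear. For products, suppose that $|\chi|_{S_n}\le1$ and $|\chi|_{TT'S_n}>MM'$. Put $S_n'=M'^{-1}T'S_n$, which is again an increasing sequence. Then either $|\chi|_{T'S_n}>M'$, or else $|\chi|_{S'_n}\le1$ and $|\chi|_{TS'_n}>M$. So the exceptional set of $TT'$ is contained in the union of one for $T'$ and one for $T$.

(iii) Take the sets $S_n$ inside $Y_0$. ∎

**Lemma 2.6.** *Let $T_1,T_2,\dots$ be $\mu$-dominated. There is a seminorm $p$ on $Y$ such that every $T_i$ is $p$-bounded and*
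$$\mu\{\chi:\ |\chi(y)|\le p(y)\text{ for all }y\in Y\}\ge\tfrac12 .$$

*Proof.* By rescaling the vectors of a basis one at a time, we obtain a basis $S_0$ with $\mu\{|\chi|_{S_0}>1\}\le\frac14$. Let $M_i$ be the constant of Definition 2.4 for $T_i$ and $\varepsilon=2^{-i-2}$. Put
$$S_{n+1}=S_n\cup\bigcup_{i\ge1}M_i^{-1}T_iS_n,\qquad S=\bigcup_nS_n .$$
Suppose that $|\chi|_{S_0}\le1<|\chi|_S$. Then $|\chi|_{S_n}\le1<|\chi|_{S_{n+1}}$ for some $n$, and so $|\chi|_{T_iS_n}>M_i$ for some $i$. The set of such $\chi$ has measure at most $\sum_i2^{-i-2}=\frac14$.

Hence $C=\{\chi:|\chi|_S\le1\}$ has measure at least $\frac12$. Put $p(y)=\sup_{\chi\in C}|\chi(y)|$, which is finite because $S$ spans $Y$. Since $M_i^{-1}T_iS\subset S$, the map $\chi\mapsto M_i^{-1}\chi T_i$ preserves $C$. Therefore $p(T_iy)\le M_i\,p(y)$. ∎

**Lemma 2.7.** *Let $T$ be implemented by $W$, and let $B\subset Y^*$ be a linear subspace which is a Borel set. Then $P(B)$ commutes with every $W(t)$.*

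*Proof.* Let $B'=\{\chi:\chi T^m\in B\text{ for all }m\ge0\}$. This is a Borel subset of $B$, invariant under $\chi\mapsto\chi e^{tT}$. If $\chi\in B'$, its orbit misses $B\setminus B'$. If $\chi\notin B'$, then $t\mapsto\chi e^{tT}$ is a non-zero polynomial modulo $B$, so it lies in $B$ for only finitely many $t$. Lemma 2.3 gives $P(B\setminus B')=0$. Hence $P(B)=P(B')$, and (2.2) applies. ∎

We come to the main theorem.

**Theorem 2.8.** *Let $\mathfrak g$ be a $\Delta$-graded real Lie algebra of countable dimension, with $\Delta$ of rank at least $2$. Every unitary system of $\mathfrak g$ is an orthogonal direct sum of unitary systems, for each of which there is a seminorm $p$ on $\mathfrak g_\theta$ such that:*

(a) *$\operatorname{ad}h$ is $p$-bounded on $\mathfrak g_\theta$ for every $h\in\mathfrak g_0$;*

(b) *$y\mapsto U(y)$ is strongly continuous on $(\mathfrak g_\theta,p)$.*

*Proof.* The orthogonal complement of an invariant subspace is invariant. By Zorn's lemma it is therefore enough to find one non-zero closed invariant subspace on which (a) and (b) hold for some $p$.

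Fix a unit vector $v$. Let $P$ and $\mu=\mu_v$ be the spectral measures of $U|_{\mathfrak g_\theta}$. For each $\alpha\in\Pi$ they are the images, under restriction $Y_\alpha^*\to\mathfrak g_\theta^*$, of the spectral measures of $U|_{Y_\alpha}$.

Let $\alpha\in\Pi$, $x\in\mathfrak g_{k\alpha}$ and $x'\in\mathfrak g_{-k\alpha}$, where $k=1,2$. By Definition 1.6(ii), $\operatorname{ad}x$ and $\operatorname{ad}x'$ are implemented nilpotent operators on $Y_\alpha$. By Lemma 2.5(i) and (ii), their commutator $\operatorname{ad}[x,x']$ is dominated on $Y_\alpha$. It preserves $\mathfrak g_\theta$, so its restriction is $\mu$-dominated by Lemma 2.5(iii).

Lemma 1.4(ii) now shows that $\operatorname{ad}h|_{\mathfrak g_\theta}$ is $\mu$-dominated for every $h\in\mathfrak g_0$. Apply Lemma 2.6 to the operators given by a basis of $\mathfrak g_0$. We obtain a seminorm $p$ satisfying (a), for which
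$$B=\bigcup_{m\ge1}\{\chi\in\mathfrak g_\theta^*:\ |\chi(y)|\le m\,p(y)\text{ for all }y\}$$
has $\mu(B)\ge\frac12$. The set $B$ is a linear subspace and a countable union of closed sets. Put $Q=P(B)$, so that $Q\neq0$.

Apply Lemma 2.7 to the inverse image of $B$ in $Y_\alpha^*$. It shows that $Q$ commutes with $U(x)$ for all $x\in\mathfrak g_{k\alpha}$, $k\ne0$, $\alpha\in\Pi$. By Definition 1.6(iii), these operators generate a group containing $U(x)$ for every root vector $x$. So the range of $Q$ is invariant.

Finally, if $p(y_m)\to0$, then $\chi(y_m)\to0$ for every $\chi\in B$. By (2.1) and dominated convergence, $U(y_m)\to1$ strongly on the range of $Q$. This proves (b). ∎

**Theorem 2.9.** *Let $A$ be a real algebra of countable dimension and let $N\ge3$. Every unitary representation $\pi$ of $\mathrm{St}_N(A)$ is an orthogonal direct sum of representations with the following property. There is a submultiplicative seminorm on $A$, with Hausdorff completion $\widehat A$, such that the summand is the pull-back of a unitary representation of $\mathrm{St}_N(\widehat A)$ which is strongly continuous on each root subgroup $x_{ij}(\widehat A)$.*

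*Proof.* By Lemma 1.7 we may apply Theorem 2.8. Consider one summand, and identify $\mathfrak g_\theta=E_{1N}(A)$ with $A$.

Since $N\ge3$, the element $[E_{12}(a),E_{21}(1)]$ of $\mathfrak g_0$ acts on $\mathfrak g_\theta$ as left multiplication by $a$. Let $\|a\|$ be the norm of this operator with respect to $p$. This is a submultiplicative seminorm, and $p(a)\le\|a\|\,p(1)$.

Hence $a\mapsto\pi(x_{1N}(a))$ is strongly continuous for $\|\cdot\|$. By Definition 1.6(iii), so is every $a\mapsto\pi(x_{ij}(a))$. These homomorphisms extend continuously to $\widehat A$. Multiplication of unitary operators is jointly strongly continuous, so the Steinberg relations pass to the limit. ∎

## §3. Hermitian forms

We now construct representations. Let $\mathcal A$ be a complex algebra with a finite generating set. Assume that it has *polynomial growth*: the words of length at most $m$ span a space whose dimension is bounded by a polynomial in $m$. For $R\ge1$ put
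$$\|a\|_R=\inf\Bigl\{\sum_w|c_w|R^{|w|}:\ a=\sum_wc_ww\Bigr\},\tag{3.1}$$
where $w$ runs over the words in the generators.

This is a submultiplicative seminorm, and it increases with $R$. Every submultiplicative seminorm on $\mathcal A$ is bounded by a multiple of some $\|\cdot\|_R$. Let $\mathcal A_R$ be the Hausdorff completion and $G_R$ its group of units, a Banach–Lie group. For $R'\ge R$ there is a contractive homomorphism $\mathcal A_{R'}\to\mathcal A_R$, which we omit from the notation.

**Proposition 3.2.** *Let $R\ge1$ and $0<\delta<1$. There are a Borel probability measure $\nu$ on $\{g\in G_R:\|g-1\|_R\le\delta\}$, a ball $O$ about $0$ in $\mathcal A_{2R}$, and a constant $C$ with the following property. For every bounded continuous map $f$ from $G_R$ to a Banach space, the map*
$$x\longmapsto\int f\bigl((1+x)g\bigr)\,d\nu(g)$$
*is smooth on $O$, and it is Lipschitz with constant $C\sup\|f\|$.*

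*Proof.* *Step 1: finite dimensional approximations.* For $j\ge1$ put $r_j=R(1+1/j)$ and $B_j=\mathcal A_{r_j}$, with norm $|\cdot|_j$. Then $r_{j+1}/r_j=1-(j+1)^{-2}$.

Let $V_j\subset B_{j+1}$ be the span of the words of length at most $2^j$. For a suitable integer $\kappa\ge1$ we have $\dim V_j\le m_j:=2^{\kappa j}$ for all $j$. By Auerbach's lemma, $V_j$ has a basis of unit vectors whose coordinate functionals have norm $1$. Extending these functionals by the Hahn–Banach theorem gives a projection $P_j:B_{j+1}\to V_j$ of norm at most $m_j$.

Put $\tau_j=2^{-(2\kappa+4)j}$. Split a sum $\sum c_ww$ into the words of length at most $2^j$ and the remaining ones. This gives, for $a\in B_j$ and large $j$,
$$|a-P_ja|_{j+1}\le(1+m_j)\bigl(1-(j+1)^{-2}\bigr)^{2^j}|a|_j\le2^{-j}|a|_j .\tag{3.3}$$
Choose $j_0$ so large that (3.3) and $6\cdot2^{-j}\tau_j\le\tau_{j+1}$ hold for $j\ge j_0$, and that $\prod_{j\ge j_0}(1+2^{-j})\le1+\delta$. From now on $j\ge j_0$.

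*Step 2: the measure.* Fix a smooth probability density $\psi$ supported in $[-1,1]$, and put $\sigma_j=2^{-j}/(4m_j)$. Let $\xi_j\in V_j$ be independent random vectors. The real and imaginary parts of the coordinates of $\xi_j$ are taken independent, each with density $\sigma_j^{-1}\psi(\cdot/\sigma_j)$. Write $\rho_j$ for the density of $\xi_j$.

We have $|\xi_j|_{j+1}\le2^{-j-1}$. So the products
$$g_n(\xi)=(1+\xi_{j_0})\cdots(1+\xi_n)$$
converge in $\mathcal A_R$ to an element $g(\xi)$ with $\|g(\xi)-1\|_R\le\delta$. Let $\nu$ be the law of $g(\xi)$.

*Step 3: absorbing a translation.* Let $\|x\|_{2R}<\tau_{j_0}$, and let $\zeta_j\in V_j$ satisfy $|\zeta_j|_{j+1}\le2^{-j}$. Define $\eta_j\in B_j$ by $\eta_{j_0}=x$ and
$$\eta_{j+1}=(1+\zeta_j)^{-1}\bigl(\eta_j-P_j\eta_j+\eta_j(\zeta_j-P_j\eta_j)\bigr).\tag{3.4}$$
Thus $\eta_j$ depends only on $x$ and on the $\zeta_i$ with $i<j$, and it is a holomorphic function of $x$.

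If $|\eta_j|_j\le\tau_j$, then $|P_j\eta_j|_{j+1}\le m_j\tau_j\le2^{-j-1}$, and (3.3) gives
$$|\eta_{j+1}|_{j+1}\le2\,(2^{-j}+2^{-j}+m_j\tau_j)\,\tau_j\le\tau_{j+1}.$$
So $|\eta_j|_j\le\tau_j$ for all $j$.

Given $\xi$, we may therefore define $\zeta_j=\xi_j+P_j\eta_j$ recursively. With this choice, (3.4) says that
$$(1+\eta_j)(1+\xi_j)=(1+\zeta_j)(1+\eta_{j+1}).$$
Hence $(1+x)g_n(\xi)=g_n(\zeta)(1+\eta_{n+1})$, and $\eta_{n+1}\to0$ in $\mathcal A_R$.

The change of variables from $\xi$ to $\zeta$ is triangular. So $(\zeta_{j_0},\dots,\zeta_n)$ has the density
$$F_n(x,\zeta)=\prod_{j=j_0}^n\rho_j\bigl(\zeta_j-P_j\eta_j(x,\zeta)\bigr)$$
on the product of the balls $|\zeta_j|_{j+1}\le2^{-j}$. By bounded convergence,
$$\int f\bigl((1+x)g\bigr)\,d\nu(g)=\lim_{n\to\infty}\int f\bigl(g_n(\zeta)\bigr)F_n(x,\zeta)\,d\zeta .\tag{3.5}$$

*Step 4: derivatives.* Let $O$ be the ball of radius $\tau_{j_0}/2$. The density $F_n$ is a product of factors $\sigma_j^{-1}\psi((s-a(x))/\sigma_j)$, with at most $2m_j$ factors of level $j$. Here $s$ is a real coordinate of $\zeta_j$, and $a(x)$ is the same coordinate of $P_j\eta_j$. The function $a$ involves only variables of lower level.

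The complex coordinates of $P_j\eta_j$ are holomorphic in $x$ and bounded by $\tau_j$. By Cauchy's estimates, the $k$-th derivative of $a$ on $O$ is at most $C_k\tau_j$, with $C_k$ independent of $j$ and $\zeta$.

Note that $\tau_j\le\sigma_j$. By the chain rule, for $k\ge1$ the norm of the $k$-th $x$-derivative of one factor has integral over $s$ at most $C_k'\tau_j/\sigma_j$. For $k=0$ the integral is $1$. Moreover
$$\Sigma:=\sum_j2m_j\,\tau_j/\sigma_j=8\sum_j2^{-3j}<\infty .$$
Expand $D_x^kF_n$ by the Leibniz rule, and integrate the variables from the highest level downwards. The terms in which exactly $l$ factors are differentiated contribute at most a constant, depending on $k$, times $\Sigma^l$. Therefore
$$\sup_n\ \sup_{x\in O}\int\|D_x^kF_n(x,\zeta)\|\,d\zeta<\infty\qquad\text{for every }k.\tag{3.6}$$
So the derivatives of each order of the functions on the right of (3.5) are bounded by a multiple of $\sup\|f\|$, uniformly in $n$. A pointwise limit of such functions is smooth and satisfies the same bounds. ∎

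**Theorem 3.7.** *For every $R\ge1$ there is a strongly continuous unitary representation $\pi$ of $G_{2R}$ such that:*

(i) *if $\pi(h_k)\to1$ strongly, then $\|h_k-1\|_R\to0$;*

(ii) *the space $V$ of smooth vectors for $G_{4R}$ is dense.*

*The derived action on $V$ is a hermitian representation of $\mathcal A$, viewed as a real Lie algebra. Every $x\in\mathcal A$ has the flow $\pi(\exp tx)$, and $x$ acts as zero only if $\|x\|_R=0$. This representation is integrable on every root graded real subalgebra of $\mathcal A$.*

*Proof.* Take $\nu$ from Proposition 3.2. For $h\in G_{2R}$ let $h\nu$ be its left translate, and put
$$\varphi(h)=\int\sqrt{d(h\nu)\,d\nu}.$$
Given $h_1,\dots,h_m$, let $\lambda=\sum_ih_i\nu$ and $f_i=(d(h_i\nu)/d\lambda)^{1/2}$. Then $\varphi(h_i^{-1}h_j)$ is the inner product of $f_i$ and $f_j$ in $L^2(\lambda)$. So $\varphi$ is positive definite.

The inequality $(\sqrt a-\sqrt b)^2\le|a-b|$ and the Lipschitz bound give, for $x\in O$,
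$$2-2\varphi(1+x)\le\|(1+x)\nu-\nu\|_{\rm var}\le C\|x\|_{2R}.$$
Hence $\varphi$ is a matrix coefficient of a strongly continuous unitary representation of $G_{2R}$.

If $\varphi(h)\ne0$, then $h=g'g^{-1}$ in $G_R$, with $g$ and $g'$ within distance $\delta$ of $1$. So $\|h-1\|_R\le2\delta/(1-\delta)$. Let $\pi$ be the direct sum of these representations for $\delta=\frac12,\frac13,\dots$. Then (i) holds.

Now apply Proposition 3.2 with $2R$ in place of $R$, obtaining a measure $\nu'$ on $G_{2R}$. Take $f(g)=\pi(g)v$. The proposition says that $\int\pi(g)v\,d\nu'(g)$ is a smooth vector for $G_{4R}$. These vectors tend to $v$ as $\delta\to0$, which proves (ii).

The space of smooth vectors is invariant under the group, and on it $\pi(g)\,d\pi(y)\,\pi(g)^{-1}=d\pi(gyg^{-1})$. This gives the flows and integrability. If $d\pi(x)=0$, then $\pi(\exp tx)=1$ for all $t$. By (i), $\exp tx=1$ in $\mathcal A_R$ for all $t$, and so $\|x\|_R=0$. ∎

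## §4. Conditions for unitarity

The Arens–Michael topology of an algebra is the topology defined by all its submultiplicative seminorms.

**Theorem 4.1.** *Let $A$ be a finitely generated real algebra of polynomial growth, and let $N\ge3$. For a sequence $a_k\in A$ the following are equivalent:*

(i) *$\pi(x_{12}(a_k))\to1$ strongly for every unitary representation $\pi$ of $\mathrm{St}_N(A)$;*

(ii) *$a_k\to0$ in the Arens–Michael topology.*

*In particular, $\mathrm{St}_N(A)$ has a non-trivial unitary representation if and only if $A$ has a unital homomorphism to a non-zero Banach algebra.*

*Proof.* Theorem 2.9 shows that (ii) implies (i).

Assume (i), and let $\|\cdot\|$ be a submultiplicative seminorm on $A$. Extend it to $\mathcal A=M_N(A)\otimes_{\mathbb R}\mathbb C$ by summing the seminorms of the real and imaginary parts of all entries. The extension is submultiplicative, so it is bounded by a multiple of some $\|\cdot\|_R$. Pull back the representation of Theorem 3.7 along $x_{ij}(a)\mapsto1+E_{ij}(a)$. Part (i) of that theorem gives $\|a_k\|\to0$.

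The last assertion follows by taking constant sequences. ∎

For example, the Weyl algebra has no non-zero submultiplicative seminorm, by Wielandt's theorem. So its Steinberg groups have no non-trivial unitary representations. For quantum tori we use the following known fact; compare [P].

**Lemma 4.2.** *If $\mathbb C_q$ has a non-zero submultiplicative seminorm, then all $|q_{ij}|=1$. Conversely, if all $|q_{ij}|=1$, then it has a submultiplicative norm.*

*Proof.* The kernel of a non-zero submultiplicative seminorm is a proper ideal. So the seminorm restricts to a norm on $\mathbb C$, and $\|\lambda\|\ge c|\lambda|$ for some $c>0$. The identity
$$u_i^mu_j^mu_i^{-m}u_j^{-m}=q_{ij}^{m^2}$$
gives $c|q_{ij}|^{m^2}\le C^m$ for all $m\ge1$. Hence $|q_{ij}|\le1$, and likewise $|q_{ji}|\le1$.

For the converse take $\|\sum a_ku^k\|=\sum|a_k|$. ∎

**Theorem 4.3.** *Let $K$ be the core of an extended affine Lie algebra, and let $\mathfrak g$ be a real form of higher rank of $K$.*

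(i) *Suppose that $K/Z(K)$ is $\mathfrak{sl}_N(\mathbb C_q)$ as in Theorem 1.2(ii), with some $|q_{ij}|\ne1$. Then $\mathfrak g$ acts as zero in every integrable hermitian representation.*

(ii) *In all other cases $\mathfrak g$ has an integrable hermitian representation with kernel $\mathfrak g\cap Z(K)$.*

*Proof.* (i) Let $K_\theta$ and $K_0$ be the complex spans in $K$ of $\mathfrak g_\theta$ and $\mathfrak g_0$. We identify the root spaces of $K$ with those of $\mathfrak{sl}_N(\mathbb C_q)$.

Compose $\mathbb Z\Phi\to\mathbb Z\Delta$ with the height function. We obtain integers $l_1,\dots,l_N$ such that $E_{ij}(\mathbb C_q)$ has height $l_i-l_j$. Let $I$ and $J$ be the sets of indices at which $l_i$ is maximal and minimal respectively. Since $\theta$ is the only root of maximal height,
$$K_\theta=\bigoplus_{i\in I,\ j\in J}E_{ij}(\mathbb C_q).$$
The simple roots have height $1$, and $\theta$ has height greater than $1$. So there is an index $k\notin I\cup J$. For $a\in\mathbb C_q$, the element
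$$\sum_{i\in I}[E_{ik}(a),E_{ki}(1)]\in K_0\tag{4.4}$$
acts on $K_\theta$ as left multiplication by $a$ in every entry.

Suppose that $\mathfrak g_\theta$ acts non-trivially in some integrable hermitian representation. By Lemma 1.7 and Theorem 2.8, there is a seminorm $p\ne0$ on $\mathfrak g_\theta$ for which all of $\operatorname{ad}\mathfrak g_0$ is bounded. If $\mathfrak g\ne K$, extend $p$ to $K_\theta$ by $p(y+iy')=p(y)+p(y')$. In both cases all of $\operatorname{ad}K_0$ is $p$-bounded on $K_\theta$.

The operator norms of the elements (4.4) now define a submultiplicative seminorm on $\mathbb C_q$ with $\|1\|=1$. This contradicts Lemma 4.2.

So $\mathfrak g_\theta$ acts as zero. If $\mathfrak g\neq K$, extend the action complex linearly to $K$. The kernel is an ideal of $K$ containing some $E_{ij}(\mathbb C_q)$ with $i\ne j$. Taking brackets with the elements $E_{kl}(1)$ shows that it contains all root spaces, and these generate $K$.

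(ii) By Theorem 1.2, $K/Z(K)$ embeds in an algebra $\mathcal A=M_d(\mathbb C_q)$ with all $|q_{ij}|=1$. In the multiloop case we take all $q_{ij}=1$. The algebra $\mathcal A$ is finitely generated and has polynomial growth. By Lemma 4.2, $\|\cdot\|_R$ is a norm for large $R$. Apply Theorem 3.7. ∎

When all $|q_{ij}|=1$, Theorem 2.9 has a concrete meaning. Let $\mathcal O_q$ be the algebra of series $\sum a_ku^k$ with $\sum|a_k|R^{|k|}<\infty$ for all $R$. Every submultiplicative seminorm on $\mathbb C_q$ extends continuously to $\mathcal O_q$. Hence *every unitary representation of $\mathrm{St}_N(\mathbb C_q)$, $N\ge3$, extends to $\mathrm{St}_N(\mathcal O_q)$*. In the toroidal case, $\mathcal O_q$ is the algebra of holomorphic functions on $(\mathbb C^\times)^n$.

The existence statement has no rank restriction, and the derivations can be included.

**Corollary 4.5.** *Let all $|q_{ij}|=1$, let $N\ge2$, and let $\omega$ be any antilinear anti-involution of $\widetilde{\mathfrak{gl}_N(\mathbb C_q)}$. There is a module with a positive definite form satisfying (0.1) whose kernel is contained in $\bigoplus_i\mathbb Cc_i$. Every $x\in\widehat{\mathfrak{gl}_N(\mathbb C_q)}=\mathfrak{gl}_N(\mathbb C_q)\oplus\bigoplus_i\mathbb Cc_i$ with $\omega(x)=-x$ has a flow on it.*

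*Proof.* Take $\pi$ on $\mathcal H$ from Theorem 3.7, with $\mathcal A=M_N(\mathbb C_q)$ and $R$ so large that $\|\cdot\|_R$ is a norm. For $z\in\mathbb C^n$ let $\gamma_z$ be the automorphism of $\mathcal A$ given by $u^k\mapsto e^{z\cdot k}u^k$.

Let $V'\subset L^2(\mathbb C^n,\mathcal H)$ consist of the compactly supported $f$ for which $(z,g)\mapsto\pi(g)f(z)$ is smooth on $\mathbb C^n\times G_{4R}$. Let the $c_i$ act as zero, and for $a\in\mathcal A$ and $w\in\mathbb C^n$ put
$$(af)(z)=d\pi(\gamma_{-z}a)f(z),\qquad \Bigl(\sum_iw_id_i\Bigr)f=-\partial_wf,$$
where $\partial_w$ is the real directional derivative.

The map $z\mapsto\gamma_{-z}a$ is smooth with values in a finite dimensional space. So these operators preserve $V'$, and they are skew-symmetric. The identity $\partial_w\gamma_{-z}a=-\gamma_{-z}(\sum_iw_id_i\,a)$ shows that they represent the underlying real Lie algebra. The flow of $a$ is multiplication by $\pi(\exp t\gamma_{-z}a)$.

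If $a+\sum_iw_id_i$ acts as zero, then its first order part vanishes, so $w=0$. Then $a=0$ by Theorem 3.7.

Now restrict to the real form $\{x:\omega(x)=-x\}$ and extend complex linearly. If $x+iy$ acts as zero, with $x$ and $y$ in the real form, then $x$ is both symmetric and skew-symmetric. So $x$ and $y$ act as zero. ∎

**Remark 4.6.** For $n=N=2$ and $q\ne1$, the module in Corollary 4.5 cannot be taken to be that of [GZ]. Theorem 4.8 of [GZ] asserts that the form on that module is positive definite for all $\mu>0$, but this fails at level two.

In the notation of that paper, put $a_k=s^{k_1}t^{k_2}$ and $v_k=E_{21}(a_k)E_{21}(a_k^{-1}).1$. Lemma 4.5 of [GZ] gives
$$(v_k,v_l)=\mu^2(\delta_{k,l}+\delta_{k,-l})+2\mu\operatorname{Re}q^{\,k_1l_2-k_2l_1}.$$
Choose $M$ positive integers $m$, at mutual distance at least $2$, with $|q^m-1|<\varepsilon$. Put $v=\sum_m\bigl(v_{(m+1,0)}+v_{(m,1)}-2v_{(m,0)}\bigr)$. Then
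$$(v,v)=6M\mu^2-4M^2\mu\bigl(1-\operatorname{Re}q+O(\varepsilon)\bigr),$$
which is negative for small $\varepsilon$ and large $M$.

**Remark 4.7.** The rank hypothesis in §2 is necessary, and the counterexample is of the type found in [VGG]. Let $A=\mathbb R[u^{\pm1}]$, and let $o$ be a point of the hyperbolic plane. The hyperbolic distance is conditionally negative definite [FH]. So
$$\varphi(g)=\exp\Bigl(-\sum_{m\ge1}2^{-m}\operatorname{dist}\bigl(g(m)o,o\bigr)\Bigr)$$
is a positive definite function on $SL_2(A)$, where $g(m)$ is the value of $g$ at $u=m$. The associated representation $\pi$ is continuous on the one-parameter root subgroups.

The elements $a_m=(2u/m)^{4^m}$ tend to $0$ in every submultiplicative seminorm. However, for fixed $g$ and $g'$, the $m$-th term of the sum for $g\,x_{12}(a_m)\,g'$ grows like $2^m$. Hence $\pi(x_{12}(a_m))\to0$ weakly. So no non-zero subrepresentation of $\pi$ extends continuously to a Banach algebra completion of $A$.
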